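\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage{parskip, fullpage}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\newcommand\CA{{\mathscr A}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBR{{\mathbb R}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\subjclass[2020]{Primary 52C35, 20F55; Secondary 55R80}
\keywords{Monomial groups, restricted arrangements,
$K(\pi,1)$-arrangements, configuration spaces}

\begin{document}

\title{An elementary proof of the $K(\pi,1)$ property for restrictions
of monomial arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amend, Deligne and R\"ohrle proved that the arrangements $\CA^k_\ell(r)$,
and with them all restrictions of the reflection arrangements of the groups
$G(r,p,\ell)$, have aspherical complements. We give a short proof which uses
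no algebraic geometry. We show that the map used by Brieskorn and Nakamura
for $k=0$ is a fiber bundle for every $k$, by writing down its local
trivializations.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $\ell\geq1$, $r\geq1$ and $0\leq k\leq\ell$. The arrangement
$\CA^k_\ell(r)$ is the set of hyperplanes of $\BBC^\ell$ defined by the
linear factors of $y_1\cdots y_k\prod_{i<j}(y_i^r-y_j^r)$. Its complement is
the connected manifold
\[
X=X(\CA^k_\ell(r))=\{\,y\in\BBC^\ell \mid y_1\cdots y_k\neq0,\
y_i^r\neq y_j^r \text{ for } i\neq j\,\}.
\]
An arrangement is \emph{of $K(\pi,1)$ type} when its complement has trivial
homotopy groups $\pi_n$ for all $n\geq2$. This note gives a new proof of the
main theorem of \cite{ADR}.

\begin{theorem}[Amend, Deligne, R\"ohrle]
\label{thm:main}
For all $k$, $\ell$ and $r$ as above, $\CA^k_\ell(r)$ is of $K(\pi,1)$ type.
\end{theorem}

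These arrangements were studied by Orlik and Solomon \cite{OS}, see also
\cite[\S 6.4]{OT}. For $r\geq2$, the extreme values $k=0$ and $k=\ell$ give
the reflection arrangements of the monomial groups $G(r,p,\ell)$, and the
other values appear when these are restricted to intersections of mirrors.
All reflection arrangements are of $K(\pi,1)$ type \cite{Be}, but no general
theorem carries this property over to restrictions, cf.~\cite[Problem~1.5]{Mu}.

Several cases of Theorem~\ref{thm:main} are older than \cite{ADR}. For $r=1$
and for $k=\ell$, it follows from the work of Fadell and Neuwirth \cite{FN}
on configuration spaces. For $r=2$ the arrangements are complexified
simplicial, and Deligne's theorem \cite{De} applies. For $k=0$, Brieskorn
\cite{Br} (when $r=2$) and Nakamura \cite{Na} fibered $X$ over the complement
of a braid arrangement by means of the functions $y_\ell^r-y_i^r$; see
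\cite{Ro} for a recent account.

The proof in \cite{ADR} for general $k$ uses instead the functions
$y_1\cdots y_k\,(y_i^r-y_\ell^r)$. The fibers of the resulting map are
completed in projective space. Two intersection counts, B\'ezout's theorem
and a local computation show that the completions are smooth and transversal
to the hyperplane at infinity. A version of Ehresmann's theorem for pairs
then gives a fiber bundle.

Our observation is that the factor $y_1\cdots y_k$ can be left out, and that
local triviality then comes from a formula. We move points in the plane by
diffeomorphisms, as in \cite{FN}, taking care that these are translations
near the points being moved. Such a diffeomorphism lifts to the fibers by
multiplying each $y_i$ by a nowhere vanishing function. The lift preserves
every coordinate hyperplane, so the value of $k$ plays no role, and no
compactification is needed.

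Thus the map is that of Brieskorn and Nakamura, the device of moving points is
that of Fadell and Neuwirth, and the plan of fibering by open Riemann surfaces
is common to all these papers and \cite{ADR}. What we add is the lift
\eqref{eq:Phi} and its use for all $k$. None of the results quoted above is
used in the proof.

\section{Method of proof}

Let $B_\ell=\{z\in\BBC^\ell\mid z_i\neq z_j \text{ for } i\neq j\}$ be the
space of configurations of $\ell$ points in the plane. It is convenient to
replace $X$ by the homotopy equivalent space $\BBC\times X$, and to consider
\begin{equation}
\label{eq:f}
f\colon\BBC\times X\longrightarrow B_\ell,\qquad
f(t,y)=(t-y_1^r,\ldots,t-y_\ell^r).
\end{equation}
Modulo translations in $t$ and in $B_\ell$, this is the map with components
$y_\ell^r-y_i^r$. Its fiber over $z\in B_\ell$ is
\begin{equation}
\label{eq:fiber}
F_z=\{\,(t,y)\in\BBC\times\BBC^\ell\mid y_1\cdots y_k\neq0,\
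y_i^r=t-z_i \text{ for all } i\,\}.
\end{equation}
The conditions $y_i^r\neq y_j^r$ need not be listed, as they follow from
$z_i\neq z_j$.

\begin{theorem}
\label{thm:bundle}
The map $f$ is a smooth fiber bundle. Its fibers are Riemann surfaces without
compact components.
\end{theorem}

Let us deduce Theorem~\ref{thm:main}. The universal covering of a connected
noncompact Riemann surface is a plane or a disc, so $\pi_n(F_z)=0$ for
$n\geq2$ and any base point. By the homotopy exact sequence of $f$,
\begin{equation}
\label{eq:inj}
\pi_n(\BBC\times X)\longrightarrow\pi_n(B_\ell)
\quad\text{is injective for } n\geq2 .
\end{equation}
It remains to see that $\pi_n(B_\ell)=0$ for $n\geq 2$. This is classical, and
it is also a consequence of \eqref{eq:inj}. Indeed, for $r=1$ and $k=\ell$,
the map $(t,y)\mapsto(f(t,y),t)$ identifies $\BBC\times X$ with $B_{\ell+1}$.
Hence $\pi_n(B_{\ell+1})$ embeds in $\pi_n(B_\ell)$, and we conclude by
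induction from $B_1=\BBC$.

\section{Proof of Theorem \ref{thm:bundle}}

Fix $c\in B_\ell$. The fiber $F_c$ is not empty, since it has points over every
$t\notin\{c_1,\ldots,c_\ell\}$. As the $c_i$ are distinct, at most one of the
$y_i$ vanishes at a given point of $F_c$. Choose $i$ such that $y_j\neq0$ at
this point for all $j\neq i$. Nearby, $F_c$ is the graph of the holomorphic
functions of $y_i$
\[
t=y_i^r+c_i,\qquad y_j=(y_i^r+c_i-c_j)^{1/r}\quad(j\neq i),
\]
for suitable branches of the roots. So $F_c$ is a complex submanifold of
$\BBC^{\ell+1}$ of dimension one. It has no compact component, because all
coordinates would be constant on such a component by the maximum principle.

We now trivialize $f$ near $c$. Choose $\varepsilon>0$ such that the closed
discs $D_i\subset\BBC$ with center $c_i$ and radius $2\varepsilon$ are
disjoint, and let $U\subset B_\ell$ be the polydisc defined by
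$|z_i-c_i|<\varepsilon$ for all $i$.

\begin{lemma}
\label{lem:move}
There are diffeomorphisms $h_z$ of $\BBC$, for $z\in U$, with $h_z(t)$ and
$h_z^{-1}(t)$ smooth in $(z,t)$, such that for each $i$
\[
h_z(t)-z_i=t-c_i\qquad\text{whenever } |t-c_i|<\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $\beta_j\colon\BBC\to\BBR$ be a smooth function with compact support, equal
to $1$ on $D_j$ and to $0$ on the other discs. Let $h_z$ be the flow at time
$1$ of the compactly supported vector field $\sum_j(z_j-c_j)\beta_j$ on
$\BBC$. Both $h_z$ and its inverse, the flow at time $-1$, are smooth in
$(z,t)$. On $D_i$ the vector field is the constant $z_i-c_i$. If
$|t-c_i|<\varepsilon$, the path $t+s(z_i-c_i)$, $0\leq s\leq1$, stays in
$D_i$, and is therefore an integral curve.
\end{proof}

For each $i$, define a function $u_i$ on $U\times\BBC$ by
\[
u_i(z,t)=\frac{h_z(t)-z_i}{t-c_i}\quad(t\neq c_i),\qquad u_i(z,c_i)=1 .
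\]
It is smooth, being equal to $1$ for $|t-c_i|<\varepsilon$. It vanishes
nowhere, because $h_z$ is injective and $h_z(c_i)=z_i$. Since $U\times\BBC$ is
convex, $u_i=\rho_i^r$ for some smooth function
$\rho_i\colon U\times\BBC\to\BBC^*$. Set
\begin{equation}
\label{eq:Phi}
\Phi(z,t,y)=(z,t',y'),\qquad\text{where}\quad
t'=h_z(t),\quad y_i'=\rho_i(z,t)\,y_i .
\end{equation}
This is a diffeomorphism of $U\times\BBC\times\BBC^\ell$: its inverse is given
by $t=h_z^{-1}(t')$ and $y_i=y_i'/\rho_i(z,t)$. We have $y_i'=0$ if and only
if $y_i=0$, and
\[
t'-z_i-(y_i')^r=u_i(z,t)\,(t-c_i-y_i^r).
\]
By \eqref{eq:fiber}, it follows that $(t,y)\in F_c$ if and only if
$(t',y')\in F_z$. In other words, $\Phi$ maps $U\times F_c$ onto the graph of
$f$ over $U$. Hence $(z,t,y)\mapsto(t',y')$ is a diffeomorphism
$U\times F_c\to f^{-1}(U)$ whose composite with $f$ is the projection to $U$.
This proves Theorem~\ref{thm:bundle}, and with it Theorem~\ref{thm:main}.
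\qed

\section{Complements}

\subsection{}
Over $\BBC\setminus\{z_1,\ldots,z_\ell\}$, the function $t\colon F_z\to\BBC$ is
a covering of degree $r^\ell$. A small loop around $z_i$ multiplies $y_i$ by
$e^{2\pi\sqrt{-1}/r}$ and fixes the other $y_j$. The monodromy is thus
transitive, so this covering is connected. It is dense in $F_z$, whose
remaining points are the $r^{\ell-1}$ points over each $z_i$ with $i>k$.
Therefore $F_z$ is a connected open surface of finite type, with Euler
characteristic $(1-\ell)r^\ell+(\ell-k)r^{\ell-1}$. Its fundamental group is
free of rank
\[
N=\bigl(k+(r-1)(\ell-1)-1\bigr)\,r^{\ell-1}+1 .
\]

\subsection{}
The bundle $f$ has an explicit continuous section: given $z$, take
$t=1+\sum_j|z_j|$, and let $y_i$ be the principal $r$-th root of $t-z_i$, a
number with positive real part. As $\pi_2(B_\ell)=0$, the group $\pi_1(X)$ is
a split extension of the pure braid group $\pi_1(B_\ell)$ by a free group of
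rank $N$. A decomposition of this kind is obtained in \cite[\S4]{ADR}, with
$(k+r)r^{\ell-2}$ in place of $r^{\ell-1}$ in the formula for the rank.

\begin{thebibliography}{ADR20}

\bibitem[ADR20]{ADR}
N.~Amend, P.~Deligne, and G.~R\"ohrle, \emph{On the $K(\pi,1)$-problem for
restrictions of complex reflection arrangements}, Compos. Math. \textbf{156}
(2020), no.~3, 526--532; arXiv:1708.05452.

\bibitem[Be15]{Be}
D.~Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$},
Ann. of Math. (2) \textbf{181} (2015), 809--904.

\bibitem[Br73]{Br}
E.~Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki 1971/72,
Lecture Notes in Math., vol.~317, Springer, 1973, 21--44.

\bibitem[De72]{De}
P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es},
Invent. Math. \textbf{17} (1972), 273--302.

\bibitem[FN62]{FN}
E.~Fadell and L.~Neuwirth, \emph{Configuration spaces}, Math. Scand.
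\textbf{10} (1962), 111--118.

\bibitem[M\"u26]{Mu}
P.~M\"ucksch, \emph{On restrictions of $K(\pi,1)$-arrangements}, preprint
(2026), arXiv:2612.15027.

\bibitem[Na83]{Na}
T.~Nakamura, \emph{A note on the $K(\pi,1)$ property of the orbit space of the
unitary reflection group $G(m,l,n)$}, Sci. Papers College Arts Sci. Univ.
Tokyo \textbf{33} (1983), 1--6.

\bibitem[OS82]{OS}
P.~Orlik and L.~Solomon, \emph{Arrangements defined by unitary reflection
groups}, Math. Ann. \textbf{261} (1982), 339--357.

\bibitem[OT92]{OT}
P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math.
Wiss., vol.~300, Springer, 1992.

\bibitem[Ro23]{Ro}
S.~K.~Roushon, \emph{On aspherical configuration Lie groupoids}, preprint
(2023), arXiv:2309.12198.

\end{thebibliography}

\end{document}
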